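\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathscr H}
\newcommand{\mB}{\mathcal B}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\z}{\zeta}
\newcommand{\G}{\Gamma}
\newcommand{\ri}{\mathrm i}
\newcommand{\CA}{\mathrm C_{\mathrm A}}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\OLA}{\mathrm{OL}_{\mathrm A}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{\textbf{Proof. }}
\newcommand{\bl}{$\blacksquare$}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

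\title[The trace formula for contractions]{An elementary proof of the trace formula
for operator Lipschitz functions of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Malamud, Neidhardt and Peller, any two contractions $T_0$, $T_1$ with
trace class difference admit a function $\bxi\in L^1(\T)$ such that
$\trace(f(T_1)-f(T_0))=\int_\T f'(\z)\bxi(\z)\,d\z$ for all operator Lipschitz functions
$f$ analytic in the disk. We give a short proof based on power series and the
parallelogram law. It uses no dilations, double operator integrals or perturbation
determinants, and it produces $\bxi$ by an explicit formula.
\end{abstract}

\maketitle

\section{\bf Introduction}

The spectral shift function goes back to Lifshits \cite{L} and Krein \cite{Kr1}. Krein's
theorem attaches to self-adjoint operators $A_0$, $A_1$ whose difference lies in the trace
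class $\bS_1$ a function $\bxi\in L^1(\R)$ such that
$$
\trace\big(f(A_1)-f(A_0)\big)=\int_\R f'(t)\bxi(t)\,dt
$$
for sufficiently regular $f$. He treated unitary operators in \cite{Kr2}. In both cases the
admissible functions are exactly the operator Lipschitz ones, as was shown by Peller
\cite{Pe2} and by Aleksandrov and Peller \cite{AP2}.

For contractions there were at first only partial results; see \cite{MN} and the history in
\cite{MNP3}. The problem was settled by Malamud, Neidhardt and Peller \cite{MNP1}. They
proved that if $T_0$ and $T_1$ are contractions and $K\df T_1-T_0\in\bS_1$, then there is
$\bxi\in L^1(\T)$ for which
\begin{equation}\label{tf}
\trace\big(f(T_1)-f(T_0)\big)=\int_\T f'(\z)\bxi(\z)\,d\z
\end{equation}
whenever $f$ is operator Lipschitz and analytic in the unit disk $\dd$. They also proved
that this class of functions cannot be enlarged.

We know of two proofs, and both begin by obtaining \eqref{tf} with a measure in place of
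$\bxi\,d\z$. This step uses double operator integrals with respect to semi-spectral
measures, a Haagerup tensor product representation of the divided difference of $f$, and
strong differentiability of $f(T_t)$ along the segment
$$
T_t\df T_0+tK,\qquad 0\le t\le1.
$$
The measure is then shown to be absolutely continuous. In \cite{MNP1} this is done with
perturbation determinants and boundary triplets. The simpler proof in \cite{MNP2} appeals
instead to the Sz.-Nagy--Foia\c s theorem on the minimal unitary dilation of a completely
nonunitary contraction. When one of the two contractions is strict, a short construction of
$\bxi$ was given by Chattopadhyay and Sinha \cite{CS}.

Our aim is to prove the full theorem (Theorem \ref{main} below) without any of these tools.
For the contractions $rT_0$ and $rT_1$, $r<1$, the trace formula is an identity between
power series. All the difficulty lies in letting $r\uparrow1$, since we need convergence in
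$\bS_1$ on the left and in $L^1$ on the right. We derive both from the inequality
$$
\sum_{n\ge0}\|KT_t^nx\|^2\le\frac{\|x\|^2}{t(1-t)},\qquad 0<t<1.
$$
It shows that each rank one piece of $K$ contributes an $L^2$ function on the right, and on
the left a trace class Hankel matrix multiplied by two bounded operators.

Several ingredients are borrowed. Integration along the segment is due to Birman and
Solomyak \cite{BS}. The closest precedent for the last inequality is Lemma 4.2 of
\cite{MNP2}, where strict convexity of the Hilbert ball is used to show that $K$ vanishes on
the unitary part of $T_t$. Our inequality is a quantitative form of that observation; it
says that $K$ is $T_t$-smooth in the discrete version of Kato's sense \cite{Ka}. That
operator Lipschitz functions give trace class Hankel matrices was found by Peller
\cite{Pe1}. The positive operator Poisson kernel is classical, and the duality and direct
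sum arguments are standard in this subject (see \cite{AP1}). All these ingredients are
proved below in the form needed. What we add is the way they are combined, in Lemma
\ref{limits}.

We write $\mB(\h)$ for the bounded operators on a Hilbert space $\h$ and $u\otimes v$ for
the operator $(\cdot,v)u$. The spaces $L^p$ refer to normalized Lebesgue measure $m$ on
$\T$, so that $d\z=2\pi\ri\z\,dm(\z)$. A contraction $T$ is \emph{strict} if $\|T\|<1$. For
$f$ in the disk algebra $\CA$ and any contraction $T$, von Neumann's inequality gives
$f(T)=\lim_{r\uparrow1}f(rT)$ in operator norm. The class $\OLA$ of \emph{operator
Lipschitz} functions consists of those $f\in\CA$ for which
$$
\|f(T)-f(R)\|\le L\|T-R\|
$$
for all contractions $T$, $R$, with $L$ independent of the operators and of the space. The
least such $L$ is denoted by $\|f\|_\OL$. The scalar case shows that $f'\in H^\infty$. On
$\T$ we understand $f'$ as its radial limit, which agrees a.e.\ with the derivative of
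$f|\T$.

\section{\bf Differentiation at strict contractions}

Let $f(z)=\sum_{n\ge0}a_nz^n$ belong to $\CA$. For a strict contraction $T$ and
$X\in\mB(\h)$, put
$$
\G_TX\df\sum_{j,k\ge0}a_{j+k+1}T^jXT^k.
$$
The $a_n$ are bounded, so the series converges absolutely, and uniformly for
$\|T\|\le r<1$. Termwise differentiation gives
\begin{equation}\label{der}
\G_TX=\lim_{s\to0}\frac{f(T+sX)-f(T)}s.
\end{equation}
Consequently, for arbitrary contractions $T_0$, $T_1$ and $0<r<1$,
\begin{equation}\label{int}
f(rT_1)-f(rT_0)=r\int_0^1\G_{rT_t}K\,dt.
\end{equation}
If $X$ and $K$ are in $\bS_1$, then the series, the limit and the integral also converge in
$\bS_1$.

\begin{lem}\label{dual}
The map $\G_T$ has the same norm on $\bS_1$ as on $\mB(\h)$. The function $f$ belongs to
$\OLA$ if and only if these norms are bounded over all strict contractions $T$, and in that
case $\|\G_T\|\le\|f\|_\OL$.
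\end{lem}

\Pf The coefficient $a_{j+k+1}$ is symmetric in $j$ and $k$, so
\begin{equation}\label{sym}
\trace\big((\G_TK)X\big)=\trace\big(K\,\G_TX\big),\qquad K\in\bS_1,\quad X\in\mB(\h).
\end{equation}
Thus $\G_T$ on $\mB(\h)=\bS_1^*$ is the adjoint of $\G_T$ on $\bS_1$, and the norms agree.
If $f\in\OLA$, then $\|\G_T\|\le\|f\|_\OL$ by \eqref{der}. If $\|\G_T\|\le L$ for all strict
contractions $T$, then letting $r\uparrow1$ in \eqref{int} gives
$\|f(T_1)-f(T_0)\|\le L\|T_1-T_0\|$. \bl

\begin{lem}\label{hankel}
If $f\in\OLA$, then the matrices $H_r\df\{r^{j+k}a_{j+k+1}\}_{j,k\ge0}$ converge in
$\bS_1(\ell^2)$ as $r\uparrow1$.
\end{lem}

\Pf Let $U$ be the shift $e_n\mapsto e_{n+1}$ on $\ell^2(\Z)$. Then
$$
\G_{rU}(e_0\otimes e_0)=\sum_{j,k\ge0}r^{j+k}a_{j+k+1}\,e_j\otimes e_{-k},
$$
so $\|H_r\|_{\bS_1}\le\|f\|_\OL$ for $r<1$ by Lemma \ref{dual}. Closed balls of $\bS_1$ are
closed under entrywise convergence, and therefore $H_1\in\bS_1$. Now $H_r=D_rH_1D_r$, where
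the self-adjoint contractions $D_r=\operatorname{diag}\{r^j\}$ tend strongly to $I$. Hence
$H_r\to H_1$ in $\bS_1$. \bl

\section{\bf The role of convexity}

In this section $T_0$ and $T_1$ are contractions with $K=T_1-T_0\in\bS_1$. We fix a Schmidt
expansion
\begin{equation}\label{schmidt}
K=\sum_l s_l\,u_l\otimes v_l,
\end{equation}
where $\{u_l\}$ and $\{v_l\}$ are orthonormal systems, $s_l>0$ and
$\sum_l s_l=\|K\|_{\bS_1}$.

\begin{lem}\label{smooth}
For $0<t<1$ and $x\in\h$,
$$
\sum_{n\ge0}\|KT_t^nx\|^2\le\frac{\|x\|^2}{t(1-t)}\qquad\text{and}\qquad
\sum_{n\ge0}\|K^*T_t^{*n}x\|^2\le\frac{\|x\|^2}{t(1-t)}.
$$
\end{lem}

\Pf By the weighted parallelogram law,
$$
t(1-t)\|Ky\|^2=(1-t)\|T_0y\|^2+t\|T_1y\|^2-\|T_ty\|^2\le\|y\|^2-\|T_ty\|^2.
$$
Take $y=T_t^nx$ and sum over $n$; the right side telescopes. For the second inequality,
apply the first to $T_0^*$ and $T_1^*$. \bl

\medskip

The \emph{Poisson kernel} of a strict contraction $T$ is the function on $\T$ given by
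$$
P_T(\z)\df\sum_{n\ge0}\bar\z^nT^n+\sum_{n\ge1}\z^nT^{*n}
=(I-\bar\z T)^{-1}(I-TT^*)(I-\z T^*)^{-1}.
$$
Integrating the series term by term, we get
\begin{equation}\label{poisson}
g(T)=\int_\T g\,P_T\,dm,\qquad g\in H^\infty.
\end{equation}
The product formula shows that $P_T(\z)\ge0$. So for unit vectors $u$ and $v$,
\begin{equation}\label{cs}
|(P_Tu,v)|\le\tfrac12\big((P_Tu,u)+(P_Tv,v)\big),\qquad\text{whence}\qquad
\|(P_Tu,v)\|_{L^1}\le1.
\end{equation}

\begin{lem}\label{limits}
Fix $t\in(0,1)$ and an index $l$, and write $T=T_t$, $u=u_l$, $v=v_l$. As $r\uparrow1$,

{\rm(i)} the functions $(P_{rT}u,v)$ converge in $L^1$;

{\rm(ii)} for every $f\in\OLA$, the operators $\G_{rT}(u\otimes v)$ converge in $\bS_1$.
\end{lem}

\Pf By \eqref{schmidt}, $s_l|(y,u)|\le\|K^*y\|$ and $s_l|(y,v)|\le\|Ky\|$ for all $y$. So by
Lemma \ref{smooth} the formulae
$$
Ax\df\{(T^{*n}x,u)\}_{n\ge0},\qquad Bx\df\{(T^nx,v)\}_{n\ge0}
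$$
define bounded operators from $\h$ to $\ell^2$.

(i) Parseval's identity gives $\|(P_{rT}u,u)\|_{L^2}^2\le2\|Au\|^2$ and
$\|(P_{rT}v,v)\|_{L^2}^2\le2\|Bv\|^2$. By \eqref{cs}, the functions $(P_{rT}u,v)$ are bounded
in $L^2$. Their Fourier coefficients have the form $r^{|n|}c_n$ with $c_n$ independent of
$r$. Hence $\sum_n|c_n|^2<\infty$, and the functions converge in $L^2$, and so in $L^1$.

(ii) We have $A^*e_j=T^ju$ and $B^*e_k=T^{*k}v$, so that
$T^j(u\otimes v)T^k=A^*(e_j\otimes e_k)B$. Therefore
$$
\G_{rT}(u\otimes v)=A^*H_rB,
$$
and Lemma \ref{hankel} applies. \bl

\section{\bf The main result}

As in \cite{MNP1}, we call $\bxi\in L^1$ a \emph{spectral shift function} for $\{T_1,T_0\}$
if \eqref{tf} holds for $f(z)=(z-\lambda)^{-1}$, $|\lambda|>1$. Expanding in powers of
$1/\lambda$, we see that this is equivalent to
\begin{equation}\label{mom}
\frac1n\trace(T_1^n-T_0^n)=2\pi\ri\int_\T\z^n\bxi(\z)\,dm(\z),\qquad n\ge1.
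\end{equation}
The following theorem contains Theorem 9.1 of \cite{MNP1}, together with the existence of
$\bxi$.

\begin{thm}\label{main}
Let $T_0$ and $T_1$ be contractions with $K=T_1-T_0\in\bS_1$. Then the limit
\begin{equation}\label{xi}
\bxi(\z)\df\lim_{r\uparrow1}\frac1{2\pi\ri\z}\int_0^1\trace\big(KP_{rT_t}(\z)\big)\,dt
\end{equation}
exists in $L^1$, is a spectral shift function for $\{T_1,T_0\}$, and satisfies
$\int_\T|\bxi|\,|d\z|\le\|K\|_{\bS_1}$. For every $f\in\OLA$ we have
$f(T_1)-f(T_0)\in\bS_1$ and
$$
\trace\big(f(T_1)-f(T_0)\big)=\int_\T f'(\z)\bxi(\z)\,d\z,
$$
and the same is true with any other spectral shift function in place of $\bxi$.

Conversely, let $f\in\CA$ and suppose that $f(T_1)-f(T_0)\in\bS_1$ for all contractions
$T_0$, $T_1$ with $T_1-T_0\in\bS_1$. Then $f\in\OLA$.
\end{thm}

\Pf Let $f\in\OLA$. For $0<r<1$ put
\begin{align*}
h_r&\df\int_0^1\trace(KP_{rT_t})\,dt=\int_0^1\sum_l s_l\,(P_{rT_t}u_l,v_l)\,dt,\\
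G_r&\df\int_0^1\G_{rT_t}K\,dt=\int_0^1\sum_l s_l\,\G_{rT_t}(u_l\otimes v_l)\,dt.
\end{align*}
The terms of the two sums are continuous in $t$. By \eqref{cs} and Lemma \ref{dual}, their
norms in $L^1$ and in $\bS_1$ are at most $s_l$ and $s_l\|f\|_\OL$ respectively. By Lemma
\ref{limits}, each term converges as $r\uparrow1$ when $0<t<1$. Dominated convergence in
$(t,l)$ now shows that $h_r$ tends in $L^1$ to a function $h$ with
$\|h\|_{L^1}\le\|K\|_{\bS_1}$, and that $G_r$ converges in $\bS_1$. By \eqref{int}, the limit
of $G_r$ is $f(T_1)-f(T_0)$.

Since $\G_TI=f'(T)$, formula \eqref{sym} with $X=I$ and formula \eqref{poisson} give
$$
\trace G_r=\int_0^1\trace\big(Kf'(rT_t)\big)\,dt=\int_\T f'h_r\,dm.
$$
As $f'$ is bounded, we may let $r\uparrow1$. We obtain \eqref{tf} with
$\bxi=h/(2\pi\ri\z)$, which is the function \eqref{xi} and does not depend on $f$.

The functions $(z-\lambda)^{-1}$, $|\lambda|>1$, are in $\OLA$ by the resolvent identity, so
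$\bxi$ is a spectral shift function. If $\bxi_1$ is another one, then
$\int_\T f'(r\z)(\bxi-\bxi_1)(\z)\,d\z=0$ for $r<1$ by \eqref{mom}, and hence for $r=1$ by
dominated convergence. Thus \eqref{tf} holds for $\bxi_1$ as well.

For the converse, let $f\in\CA\setminus\OLA$. By Lemma \ref{dual}, there are strict
contractions $R_n$ and operators $K_n$, $n\ge1$, with $\|K_n\|_{\bS_1}=2^{-n}$ and
$\|\G_{R_n}K_n\|_{\bS_1}>1$. By \eqref{der}, we can choose an integer $N_n$ so large that
$R_n'\df R_n+K_n/N_n$ is a contraction and $N_n\|f(R_n')-f(R_n)\|_{\bS_1}>1$. Let $T_0$ and
$T_1$ be the orthogonal sums of the $R_n$ and of the $R'_n$, the $n$th summand being repeated
$N_n$ times. Then $\|T_1-T_0\|_{\bS_1}=1$, while $f(T_1)-f(T_0)\notin\bS_1$. \bl

\medskip

\textbf{Remark.} The trace formula for resolvent comparable maximal dissipative operators
(\cite{MNP1}, Theorem 9.2) follows from Theorem \ref{main} by the Cayley transform, as in
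that paper.

\section{\bf The case when one contraction is unitary}

Theorem 7.2 of \cite{MNP1} also has a clause on the sign of $\im\bxi$. It plays no part in
Theorem \ref{main}, but for completeness we deduce it here, using an intermediate contraction
as in \S\,9 of \cite{MNP2}. The signs below are those obtained in the proof in \cite{MNP1}
and stated in \cite{MNP2}; the statement in the arXiv version of \cite{MNP1} interchanges
them. We use the theorem of F.~and M.~Riesz: a complex measure on $\T$ that annihilates
$\z^n$ for all $n\ge1$ is absolutely continuous.

\begin{thm}
Let $T_0$ and $T_1$ be contractions with $T_1-T_0\in\bS_1$. If $T_0$ is unitary, then
$\{T_1,T_0\}$ has a spectral shift function with $\im\bxi\ge0$. If $T_1$ is unitary, it has
one with $\im\bxi\le0$.
\end{thm}

\Pf Interchanging $T_0$ and $T_1$ changes the sign of $\bxi$, so let $T_0$ be unitary. Then
$T_1$ is Fredholm of index zero. Hence $T_1=V|T_1|$ with $V$ unitary, the projection $Q$ onto
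$\Ker T_1$ has finite rank, and $R\df V(|T_1|+Q)$ is an invertible contraction.

Consider first the pair $\{T_1,R\}$. Put $F=T_1-R=-VQ$ and $R_t=R+tF$, and let $\{w_l\}$ be
an orthonormal basis of the finite-dimensional range of $F$. Then
$$
\frac1n\trace(T_1^n-R^n)=\sum_l\int_0^1(FR_t^{n-1}w_l,w_l)\,dt,\qquad n\ge1.
$$
This sequence is in $\ell^2$ by Lemma \ref{smooth}, because $(t(1-t))^{-1/2}$ is integrable.
Condition \eqref{mom} prescribes only the Fourier coefficients of negative index, so
$\{T_1,R\}$ has a real spectral shift function $\bxi_1\in L^2$.

Now consider $\{R,T_0\}$. Since $I-R^*R\in\bS_1$, we have $|R|=e^{-Y}$ with
$0\le Y\in\bS_1$. Then $V-T_0\in\bS_1$, so $V=e^{\ri X}T_0$ with $X=X^*\in\bS_1$. The
contractions $W_t\df e^{\ri tX}T_0e^{-tY}$ join $T_0$ to $R$, and differentiation gives
$$
\frac1n\trace(R^n-T_0^n)=\int_0^1\trace\big((\ri X-Y)W_t^n\big)\,dt
=\lim_{r\uparrow1}\int_\T\z^ng_r\,dm,
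$$
where $g_r\df\int_0^1\trace\big((\ri X-Y)P_{rW_t}\big)\,dt$. We have $\re g_r\le0$, and the
$g_r$ are bounded in $L^1$ by \eqref{cs}. Let $\mu$ be a weak-$*$ limit point of $g_r\,dm$ as
$r\uparrow1$. By Theorem \ref{main} and \eqref{mom}, the moments $\int\z^n\,d\mu$, $n\ge1$,
are those of an $L^1$ function. By the theorem of F.~and M.~Riesz,
$d\mu=2\pi\ri\,\bxi_0\,dm$ with $\bxi_0\in L^1$. Then $\bxi_0$ is a spectral shift function
for $\{R,T_0\}$, and $\im\bxi_0\ge0$ because $\re\mu\le0$. The function $\bxi_0+\bxi_1$ has
the required properties. \bl

\end{document}
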